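\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}

\title{On universally rigid graphs in $\mathbb{R}^d$ below the trilateration bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $d$-universally rigid if every generic placement of its vertices in $\R^d$ is determined by its edge lengths, up to congruence, among all placements in all dimensions.
Trilateration produces such graphs with $n$ vertices and $(d+1)n-\binom{d+2}{2}$ edges, which is exactly the number of edges needed for rigidity in $\R^{d+1}$.
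For $d=1$, Jord\'an and Nguyen asked whether this number is optimal, and whether universal rigidity forces rigidity one dimension higher.

We show that both statements fail in every dimension $d\geq 3$, and that they fail by a linear margin.
We construct explicit $d$-universally rigid graphs of bounded degree with fewer than $(d+1-1/52)n$ edges, which have linearly many degrees of freedom in $\R^{d+1}$.
The smallest of our examples has $58$ vertices.
As a consequence, for $r\geq4$ there is a fixed set of fewer than $(r+1-1/52)n$ entries that determines almost every positive semidefinite $n\times n$ matrix of rank $r$ among all positive semidefinite matrices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$d$-dimensional framework} $(G,\Phi)$ consists of a graph $G=(V,E)$ and a map $\Phi\colon V\to\R^d$.
It is \emph{generic} if the $d|V|$ coordinates of its points are algebraically independent over $\mathbb{Q}$.
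A second framework $(G,\Psi)$, possibly of another dimension, is \emph{equivalent} to $(G,\Phi)$ if it gives every edge the same length, and \emph{congruent} to it if it gives every pair of vertices the same distance.
We call $(G,\Phi)$ \emph{globally rigid} if equivalence implies congruence for frameworks in $\R^d$, and \emph{universally rigid} if it does so for frameworks in every dimension.
The graph $G$ is \emph{$d$-universally rigid} if all of its generic $d$-dimensional frameworks are universally rigid.
We also need a much weaker notion: $G$ is \emph{rigid in $\R^d$} if every continuous motion of a generic framework in $\R^d$ that preserves the edge lengths preserves all distances.

Universal rigidity is the condition under which the positions of the points can be recovered from the edge lengths by the standard semidefinite relaxation \cite{SY,ZSY}, and for a single generic framework it was characterized by Gortler and Thurston \cite{GT}.
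In this paper we ask how few edges a $d$-universally rigid graph can have, that is, how many distances must be measured if the same choice of pairs is to work for every generic placement.

The standard construction is \emph{trilateration} \cite{ZSY}: start from $K_{d+1}$ and repeatedly add a vertex with $d+1$ neighbours among the earlier ones.
On $n$ vertices this gives a $d$-universally rigid graph with
\[
t_d(n):=(d+1)n-\binom{d+2}{2}
\]
edges.
The same number appears for a different reason: a graph on $n\geq d+2$ vertices that is rigid in $\R^{d+1}$ has at least $t_d(n)$ edges \cite{AR}.
The other standard constructions stop at this bound too.
Gluing two $d$-universally rigid graphs along at least $d+1$ vertices preserves $d$-universal rigidity \cite{Rat}, but it also preserves rigidity in $\R^{d+1}$.
Every weakly $K_{d+3}$-saturated graph is $d$-universally rigid, but Kalai \cite{Kal} showed that these graphs are rigid in $\R^{d+1}$ as well (see \cite{DP} for their structure).
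To our knowledge, no $d$-universally rigid graph with $n\geq d+2$ vertices and fewer than $t_d(n)$ edges has been found in any dimension.
This leads to the following question, which Jord\'an and Nguyen \cite{JN} raised for $d=1$.

\begin{question}\label{q:main}
Let $G$ be a $d$-universally rigid graph on $n\geq d+2$ vertices.
Must $G$ be rigid in $\R^{d+1}$?
Must it at least have $t_d(n)$ edges?
\end{question}

The published evidence on the line points to a positive answer.
There $t_1(n)=2n-3$, and Dantas e Moura, Jord\'an and Silverman \cite{DJS} proved the lower bound $3n/2$ for $n\geq6$.
They also proved the full bound $2n-3$ for graphs that are universally rigid in every placement with no edge of length zero.
Gabsdil, Hirschi and Portier \cite{GHP} recently improved $3n/2$ to $20n/13$ for $n\geq7$.
It matters that \emph{every} generic placement has to work.
If one generic placement is enough, then $dn-\binom{d+1}{2}+1$ edges suffice \cite{KM,CGT}.

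Our main result answers both parts of Question~\ref{q:main} in the negative in every dimension $d\geq 3$.

\begin{theorem}\label{thm:main}
For all $d\geq3$ and $n\geq d+3$ there is a $d$-universally rigid graph with $n$ vertices, maximum degree at most $2d+72$, and exactly
\[
t_d(n)-\left\lfloor\frac{n-d-3}{52}\right\rfloor
\]
edges.
For $n\geq d+55$ this graph is not rigid in $\R^{d+1}$.
\end{theorem}

For example, there is a $3$-universally rigid graph with $58$ vertices and $221$ edges, whereas $t_3(58)=222$.
In general, the edge count shows that a generic framework of the graph in $\R^{d+1}$ has at least $\lfloor(n-d-3)/52\rfloor$ degrees of freedom besides the rigid motions.
Nevertheless, once the graph is laid out generically in $\R^d$, it has no other realization in any dimension.
The construction requires $d\geq3$, and we make no claim about the line or the plane.

Theorem~\ref{thm:main} comes from a new extension operation, which is one edge cheaper than trilateration.

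\begin{theorem}\label{thm:extension}
Let $d\geq3$, let $H$ be a $d$-universally rigid graph, and let $B$ be any set of $d+3$ of its vertices.
One can add $52$ vertices and $52(d+1)-1$ edges to $H$ so that the resulting graph is $d$-universally rigid.
Each added edge joins a new vertex to another new vertex or to a vertex of $B$.
\end{theorem}

The earlier argument closest to ours is the proof in \cite{DJS} that an augmented Gr\"otzsch graph is $1$-universally rigid.
There, every injective placement is forced to contain a small universally rigid piece, whose location depends on the placement, and rigidity spreads from that piece.
We follow this general plan, but we force the initial piece in a different way, and we arrange that the spreading wastes no edges wherever it starts.
The observation that one example below the bound gives a linear saving was made for $d=1$ in \cite[Section~5]{GHP}.\\

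Theorem~\ref{thm:main} also has a consequence for matrix completion.
A generic positive semidefinite $n\times n$ matrix of rank $r$ is determined, among all positive semidefinite matrices, by its first $r$ rows and its diagonal.
This uses $(r+1)n-\binom{r+1}{2}$ entries on or above the diagonal, which equals the dimension of the set of symmetric matrices of rank $r+1$.
We show that fewer entries suffice.

\begin{corollary}\label{cor:psd}
For all $r\geq4$ and $n\geq r+2$ there is a set of
\[
(r+1)n-\binom{r+1}{2}-\left\lfloor\frac{n-r-2}{52}\right\rfloor
\]
positions on or above the diagonal with the following property.
For almost every $P\in\R^{n\times r}$, the only positive semidefinite matrix that agrees with $PP^T$ in these positions is $PP^T$.
\end{corollary}

\subsection*{Paper organization.}
Section~\ref{sec:prelim} fixes notation and proves four elementary geometric facts.
In Section~\ref{sec:construction} we describe the extension operation and prove Theorems~\ref{thm:extension} and~\ref{thm:main}.
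Corollary~\ref{cor:psd} is deduced in Section~\ref{sec:psd}, and Section~\ref{sec:open} discusses what remains to be done.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation.}
Throughout, $(G,\Phi)$ is a generic framework in $\R^d$ and $(G,\Psi)$ is an equivalent framework in $\R^D$.
We may assume that $D\geq d$, and we regard $\R^d$ as a subspace of $\R^D$.
The \emph{distortion} of a pair of vertices is
\[
\delta(u,v):=\lVert\Psi(u)-\Psi(v)\rVert^2-\lVert\Phi(u)-\Phi(v)\rVert^2 .
\]
It vanishes on the edges of $G$.
A set of vertices is \emph{frozen} if $\delta$ vanishes on all of its pairs.
Thus $G$ is $d$-universally rigid exactly when $V(G)$ is frozen for every choice of $\Phi$ and $\Psi$.

For a set $S=\{s_1,\dots,s_d\}$ of $d$ vertices, listed in a fixed order, and a vertex $u$, put
\[
h_S(u):=\det\begin{pmatrix}\Phi(s_1)&\cdots&\Phi(s_d)&\Phi(u)\\ 1&\cdots&1&1\end{pmatrix}.
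\]
Up to a nonzero factor depending only on $S$, this is the signed distance of $\Phi(u)$ from the hyperplane spanned by $\Phi(S)$.
By genericity, $h_S(u)\neq0$ whenever $u\notin S$.

A \emph{hinge} is a frozen set $S$ of $d$ vertices.
A \emph{page} of $S$ is a vertex $u\notin S$ such that $\delta(u,s)=0$ for all $s\in S$.
Finally, $K_s$ denotes the subfield of $\R$ generated by the coordinates $\Phi(v)$ of all vertices $v\neq s$.

\subsection*{Some results on hinges.}
The first lemma is the standard fact that a page can only rotate about its hinge.

\begin{lemma}\label{lem:hinge}
Let $a,b,c$ be pages of a hinge $S$. Then the following hold.
\begin{enumerate}
\item[(H1)] $\delta(a,b)\,\delta(b,c)\,\delta(c,a)\geq0$.
\item[(H2)] If $\delta(b,c)=0$, then $\delta(a,b)/h_S(b)=\delta(a,c)/h_S(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is frozen, after an isometry of $\R^D$ we have $\Psi=\Phi$ on $S$.
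Let $A$ be the affine hull of $\Phi(S)$ and let $\pi$ be the orthogonal projection onto $A$.
For $q\in\R^D$ and $s,s'\in S$, the difference $\lVert q-\Phi(s)\rVert^2-\lVert q-\Phi(s')\rVert^2$ determines the inner product of $q$ with $\Phi(s)-\Phi(s')$.
Hence the distances from $q$ to the points of $\Phi(S)$ determine $\pi(q)$, and then also the distance from $q$ to $A$.

Let $t(u)$ be the signed distance of $\Phi(u)$ from the hyperplane $A$ of $\R^d$.
By the above, for every page $u$ there is a unit vector $m_u$ orthogonal to $A$ such that $\Psi(u)=\pi(\Phi(u))+t(u)m_u$.
For two pages $u,v$ we obtain
\[
\delta(u,v)=\lVert t(u)m_u-t(v)m_v\rVert^2-\bigl(t(u)-t(v)\bigr)^2=t(u)\,t(v)\,\lVert m_u-m_v\rVert^2 .
\]
The product in (H1) is therefore a product of squares.
If $\delta(b,c)=0$, then $m_b=m_c$ because $t(b)t(c)\neq0$.
This gives $\delta(a,b)/t(b)=\delta(a,c)/t(c)$, and (H2) follows since $h_S$ is a nonzero multiple of $t$.
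\end{proof}

In particular we recover the trilateration step.

\begin{lemma}\label{lem:trilateration}
Let $X$ be frozen and let $v\notin X$.
If $\delta(v,x)=0$ for $d+1$ distinct vertices $x\in X$, then $X\cup\{v\}$ is frozen.
\end{lemma}

\begin{proof}
Let $S$ consist of $d$ of these vertices and let $x$ be the remaining one.
Then $v$ and all vertices of $X\setminus S$ are pages of the hinge $S$.
For $y\in X\setminus S$ we have $\delta(x,y)=0$, so (H2) gives $\delta(v,y)/h_S(y)=\delta(v,x)/h_S(x)=0$.
\end{proof}

The next lemma is our only use of genericity beyond general position.

\begin{lemma}\label{lem:generic}
Let $S$ be a set of $d$ vertices, let $s\in S$, and let $a,b\notin S$ be distinct.
Then $h_S(a)/h_S(b)\notin K_s$.
\end{lemma}

\begin{proof}
Suppose that $h_S(a)=\lambda h_S(b)$ with $\lambda\in K_s$.
Both sides are polynomials over $K_s$ in the coordinates of $\Phi(s)$, and these coordinates are algebraically independent over $K_s$.
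So the equation remains true when $\Phi(s)$ is replaced by $\Phi(b)$.
The right-hand side then vanishes, while the left-hand side is the determinant of $d+1$ distinct points of $\Phi$ and does not vanish.
\end{proof}

Lastly, we need a sign identity.
In the plane it says that, of three concurrent lines through the three corners of a triangle, an odd number separate the other two corners.
This is the sign in Ceva's theorem.

\begin{lemma}\label{lem:ceva}
Let $O$ be a set of $d-1$ vertices, let $x_1,x_2,x_3\notin O$ be distinct, and write $h_i=h_{O\cup\{x_i\}}$.
Then
\[
\bigl(h_1(x_2)h_1(x_3)\bigr)\bigl(h_2(x_1)h_2(x_3)\bigr)\bigl(h_3(x_1)h_3(x_2)\bigr)<0 .
\]
\end{lemma}

\begin{proof}
Each $h_i$ occurs twice, so the order chosen on $O\cup\{x_i\}$ is irrelevant.
Use a common order on $O$ and list $x_i$ last.
Exchanging two columns gives $h_i(x_j)=-h_j(x_i)$, so the product equals $(-1)^3\prod_{i<j}h_i(x_j)^2$.
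\end{proof}

\section{Universally rigid graphs below the trilateration bound}\label{sec:construction}

In this section we prove Theorems~\ref{thm:extension} and~\ref{thm:main}.
We first explain the idea.

Take three vertices $x_1,x_2,x_3$ of a frozen set, and attach a new vertex $a$ to $d$ other vertices of that set.
Then $a$ can rotate about a hyperplane.
If it does rotate, the signs of the distortions $\delta(a,x_j)$ record which of the $x_j$ lie on the same side of that hyperplane.
We will link two such rotating vertices by a gadget that costs one edge and acts as follows, for a chosen pair $x_j,x_k$.
Either neither vertex moves, or both move and their hyperplanes \emph{agree} on whether they separate $x_j$ from $x_k$.

We use four rotating vertices $w,u_1,u_2,u_3$, and for $\{i,j,k\}=\{1,2,3\}$ we link $w$ to $u_i$ using the pair $x_j,x_k$.
Four vertices and three links leave a saving of one edge.
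The hyperplane of $w$ separates an even number of the three pairs, as every hyperplane does.
The hyperplanes of $u_1,u_2,u_3$ will be as in Lemma~\ref{lem:ceva}, so an odd number of them separate their pairs.
Hence, whatever the placement, one of the three links sees a disagreement.
This stops $w$, and the other two links then stop the remaining $u_i$.

The following lemma is the mechanism behind the links.
Each link will use it twice.

\begin{lemma}\label{lem:link}
Let $a,b,x,y$ be distinct vertices with $\delta(x,y)=0$.
Let $S_a,S_b,S_x,S_y$ be hinges such that
\begin{itemize}
\item $a,x,y$ are pages of $S_a$, and $b,x,y$ are pages of $S_b$;
\item $a,b,x$ are pages of $S_x$, and $a,b,y$ are pages of $S_y$;
\item some vertex $s\in S_x$ lies outside $S_a\cup S_b\cup S_y\cup\{y\}$.
\end{itemize}
Then one of the following holds.
\begin{enumerate}
\item[(L1)] The set $\{a,b,x,y\}$ is frozen.
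\item[(L2)] The distortions $\delta(a,x),\delta(a,y),\delta(b,x),\delta(b,y)$ are all nonzero, and the numbers $h_{S_a}(x)h_{S_a}(y)$ and $h_{S_b}(x)h_{S_b}(y)$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_a=h_{S_a}$, $h_b=h_{S_b}$, $f=h_{S_x}$ and $g=h_{S_y}$.
Since $s\notin\{a,b,x,y\}\cup S_a\cup S_b\cup S_y$, the values of $h_a$, $h_b$ and $g$ at $a,b,x,y$ all belong to $K_s$.
As $\delta(x,y)=0$, property (H2) for $S_a$ and for $S_b$ gives real numbers $\alpha,\beta$ with
\[
\delta(a,x)=\alpha h_a(x),\qquad \delta(a,y)=\alpha h_a(y),\qquad
\delta(b,x)=\beta h_b(x),\qquad \delta(b,y)=\beta h_b(y).
\]
Put $\gamma=\delta(a,b)$.
We distinguish three cases.

\textbf{Case 1: $\alpha\beta=0$.}
The hypotheses are symmetric in $a$ and $b$, so we may assume that $\alpha=0$.
Then $\delta(a,x)=\delta(a,y)=0$, and (H2) for $S_x$ and for $S_y$ gives
\[
\frac{\gamma}{f(a)}=\frac{\beta h_b(x)}{f(x)},\qquad
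\frac{\gamma}{g(a)}=\frac{\beta h_b(y)}{g(y)} .
\]
If $\beta\neq0$, it follows that
\[
\frac{f(a)}{f(x)}=\frac{h_b(y)\,g(a)}{h_b(x)\,g(y)}\in K_s ,
\]
contrary to Lemma~\ref{lem:generic}.
So $\beta=0$, and then $\gamma=0$.
Thus (L1) holds.

\textbf{Case 2: $\alpha\beta\neq0$ and $\gamma=0$.}
Now (H2) for $S_x$ and for $S_y$ gives
\[
\frac{\alpha h_a(x)}{f(a)}=\frac{\beta h_b(x)}{f(b)},\qquad
\frac{\alpha h_a(y)}{g(a)}=\frac{\beta h_b(y)}{g(b)} .
\]
Eliminating $\alpha/\beta$, we get
\[
\frac{f(a)}{f(b)}=\frac{h_a(x)\,h_b(y)\,g(a)}{h_b(x)\,h_a(y)\,g(b)}\in K_s .
\]
This again contradicts Lemma~\ref{lem:generic}, so this case does not occur.

\textbf{Case 3: $\alpha\beta\gamma\neq0$.}
The four distortions in (L2) are nonzero.
By (H1) for $S_x$ and for $S_y$,
\[
\alpha\beta\gamma\,h_a(x)h_b(x)>0,\qquad \alpha\beta\gamma\,h_a(y)h_b(y)>0 .
\]
Multiplying these inequalities gives $h_a(x)h_a(y)\cdot h_b(x)h_b(y)>0$, so (L2) holds.
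\end{proof}

\noindent We now describe the extension operation.
Let $H$ and $B$ be as in Theorem~\ref{thm:extension}, and label
\[
B=C\cup\{o_1,o_2,o_3,x_1,x_2,x_3\},\qquad |C|=d-3 .
\]
For $d=3$ the set $C$ is empty.
From now on, $\{i,j,k\}$ always denotes $\{1,2,3\}$.
The graph $G$ is obtained from $H$ in three steps.
\begin{enumerate}
\item[(E1)] Add a vertex $w$ joined to $S_0:=C\cup\{o_1,o_2,o_3\}$.
For each $i$, add a vertex $u_i$ joined to $S_i:=C\cup\{o_1,o_2,x_i\}$.
\item[(E2)] For each $i$, add a vertex $v_i$ joined to $C$.
\item[(E3)] For each $i$, consider the five triples
\[
\{v_i,x_j,x_k\},\quad \{v_i,w,x_j\},\quad \{v_i,w,x_k\},\quad \{v_i,u_i,x_j\},\quad \{v_i,u_i,x_k\}.
\]
For each of these fifteen triples $\tau$, add a triangle $T_\tau$ on three new vertices, and join each vertex of $T_\tau$ to every vertex of $C\cup\tau$.
In addition, join one vertex $s_\tau\in T_\tau$ to $o_1$.
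\end{enumerate}
We write $S_\tau:=C\cup T_\tau$, which is a set of $d$ vertices.
The five triples with index $i$ form the link between $w$ and $u_i$, shown in Figure~\ref{fig:link}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,line join=round]
\coordinate (W) at (-3,0);
\coordinate (V) at (0,0);
\coordinate (U) at (3,0);
\coordinate (X) at (0,1.5);
\coordinate (Y) at (0,-1.5);
\fill[blue!12] (W)--(X)--(V)--cycle;
\fill[blue!22] (W)--(Y)--(V)--cycle;
\fill[orange!18] (U)--(X)--(V)--cycle;
\fill[orange!32] (U)--(Y)--(V)--cycle;
\draw[thick,dashed] (W)--(X)--(U)--(Y)--cycle;
\draw[thick,dashed] (W)--(U);
\draw[thick,dashed] (X)--(Y);
\foreach \p in {W,V,U,X,Y} \fill (\p) circle (2pt);
\node[left] at (W) {$w$};
\node[above right] at (V) {$v_i$};
\node[right] at (U) {$u_i$};
\node[above] at (X) {$x_j$};
\node[below] at (Y) {$x_k$};
\end{tikzpicture}
\caption{The link between $w$ and $u_i$. The eight dashed pairs are not edges of $G$. Each shaded triple has a hinge of its own, and so does $\{v_i,x_j,x_k\}$. Lemma~\ref{lem:link} is applied to the left half and to the right half.}
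\label{fig:link}
\end{figure}

\noindent We are ready to prove Theorem~\ref{thm:extension}.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The three steps add $4+3+45=52$ vertices.
Step (E1) adds $4d$ edges and step (E2) adds $3(d-3)$ edges.
Each triple in (E3) contributes $3+3d+1$ edges.
The total is
\[
4d+3(d-3)+15(3d+4)=52d+51=52(d+1)-1 ,
\]
and the only old vertices that receive new edges are in $B$.

It remains to show that $G$ is $d$-universally rigid.
Let $(G,\Phi)$ be a generic framework in $\R^d$ and let $(G,\Psi)$ be equivalent to it.
The restriction of $\Phi$ to $H$ is generic, so $V(H)$ is frozen.
All new vertices are adjacent to all of $C$.
Together with the other edges in (E1) and (E3), this shows the following.
\begin{itemize}
\item $S_0$ is a hinge, and $w,x_1,x_2,x_3$ are pages of it.
\item $S_i$ is a hinge, and $u_i,x_j,x_k$ are pages of it.
\item For each triple $\tau$ in (E3), the set $S_\tau$ is a hinge, and the vertices of $\tau$ are pages of it.
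\end{itemize}
Write $h_0=h_{S_0}$, $h_i=h_{S_i}$, and $g_i=h_{S_{\{v_i,x_j,x_k\}}}$.

For each $i$ we can apply Lemma~\ref{lem:link} with $b=v_i$, $x=x_j$, $y=x_k$, and with either $a=w$ or $a=u_i$.
In the first case we take $S_a=S_0$, and in the second $S_a=S_i$.
In both cases the other hinges are
\[
S_b=S_{\{v_i,x_j,x_k\}},\qquad S_x=S_{\{v_i,a,x_j\}},\qquad S_y=S_{\{v_i,a,x_k\}} .
\]
The triangles $T_\tau$ are pairwise disjoint and consist of new vertices, so any vertex of $T_{\{v_i,a,x_j\}}$ can serve as $s$.
We call these the \emph{left} and the \emph{right} application with index $i$.

\begin{claim}\label{cl:w}
We have $\delta(w,x_1)=\delta(w,x_2)=\delta(w,x_3)=0$.
\end{claim}

\begin{proof}
The set $\{x_1,x_2,x_3\}$ is frozen.
By (H2) for $S_0$, the three distortions are therefore either all zero or all nonzero.
Suppose that they are all nonzero, and fix $i$.
Then (L1) fails in the left application, so (L2) holds there.
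In particular $\delta(v_i,x_j)\neq0$, so (L1) also fails in the right application, and (L2) holds there too.
Hence the three numbers
\[
h_0(x_j)h_0(x_k),\qquad g_i(x_j)g_i(x_k),\qquad h_i(x_j)h_i(x_k)
\]
have the same sign.
Multiplying over $i=1,2,3$, we find that
\[
\bigl(h_1(x_2)h_1(x_3)\bigr)\bigl(h_2(x_1)h_2(x_3)\bigr)\bigl(h_3(x_1)h_3(x_2)\bigr)
\]
has the same sign as $\bigl(h_0(x_1)h_0(x_2)h_0(x_3)\bigr)^2$, and so is positive.
This contradicts Lemma~\ref{lem:ceva} with $O=C\cup\{o_1,o_2\}$.
\end{proof}

Fix $i$ again.
By Claim~\ref{cl:w}, (L2) fails in the left application, so $\{w,v_i,x_j,x_k\}$ is frozen.
In particular $\delta(v_i,x_j)=0$.
Thus (L2) fails in the right application as well, and $\{u_i,v_i,x_j,x_k\}$ is frozen.

We now enlarge the frozen set $V(H)$ one vertex at a time using Lemma~\ref{lem:trilateration}.
The table lists the vertices in the order in which they are added.
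Next to each are $d+1$ earlier vertices to which its distortion is known to vanish.
\[
\begin{array}{l|l}
\text{vertex} & \text{earlier vertices}\\ \hline
w & S_0\cup\{x_1\}\\
u_i & S_i\cup\{x_j\}\\
v_i & C\cup\{w,u_i,x_j,x_k\}\\
s_\tau & C\cup\tau\cup\{o_1\}\\
\text{the other two vertices of }T_\tau & C\cup\tau\cup\{s_\tau\}
\end{array}
\]
Hence $V(G)$ is frozen.
As $\Phi$ and $\Psi$ were arbitrary, $G$ is $d$-universally rigid.
\end{proof}

\noindent The main theorem follows by iteration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lfloor(n-d-3)/52\rfloor$.
Start from $K_{d+1}$, which has $t_d(d+1)$ edges, and add two vertices of degree $d+1$ one after the other.
Next apply Theorem~\ref{thm:extension} $m$ times.
Finally, add further vertices of degree $d+1$ until there are $n$ vertices.
By Lemma~\ref{lem:trilateration} and Theorem~\ref{thm:extension}, every graph in this sequence is $d$-universally rigid.
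Adding a single vertex increases both the number of edges and $t_d$ by $d+1$.
Each application of Theorem~\ref{thm:extension} increases the number of edges by one less than it increases $t_d$.
So the final graph has $t_d(n)-m$ edges.
If $n\geq d+55$, then $m\geq1$, and the graph has too few edges to be rigid in $\R^{d+1}$.

To bound the degrees, order the vertices by their time of creation, breaking ties arbitrarily.
Always choose the set $B$, and the neighbours of a single new vertex, among the last $d+3$ vertices.
A vertex has degree at most $d+18$ at the end of the step that creates it; the maximum is attained by $w$, which lies in six of the triples.
It gains neighbours in a later step only if at most $d+2$ vertices come after it when that step begins.
A step creates at most $52$ vertices, so it gains at most $d+54$ neighbours in total.
The maximum degree is therefore at most $2d+72$.
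\end{proof}

\section{Completion of positive semidefinite matrices}\label{sec:psd}

The passage from distances to inner products is the usual rescaling argument, which we include for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:psd}]
Let $G$ be the graph given by Theorem~\ref{thm:main} for $d=r-1$, on the vertex set $\{1,\dots,n\}$.
Take the $n$ diagonal positions and the positions $(u,v)$ with $u<v$ and $uv\in E(G)$.
Their number is as stated.

For almost every $P$, the entries of $P$ are algebraically independent over $\mathbb{Q}$.
Fix such a $P$, with rows $p_1,\dots,p_n$.
Let $X$ be a positive semidefinite matrix that agrees with $PP^T$ in the chosen positions, and write $X_{uv}=\langle q_u,q_v\rangle$ with $q_1,\dots,q_n\in\R^n$.
Let $\lambda_v$ be the reciprocal of the first coordinate of $p_v$, and put
\[
\Phi(v)=\lambda_vp_v,\qquad \Psi(v)=\lambda_vq_v .
\]
The points $\Phi(v)$ lie in the hyperplane of $\R^r$ on which the first coordinate is $1$, and their other coordinates are algebraically independent.
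So $(G,\Phi)$ is a generic $d$-dimensional framework.

We have $\lVert\Phi(v)\rVert=\lVert\Psi(v)\rVert$ for every vertex, and $\langle\Phi(u),\Phi(v)\rangle=\langle\Psi(u),\Psi(v)\rangle$ for every edge.
Hence $(G,\Psi)$ is equivalent to $(G,\Phi)$, and by Theorem~\ref{thm:main} it is congruent to it.
Equal norms and equal distances give equal inner products for all pairs.
Dividing by $\lambda_u\lambda_v$ yields $X=PP^T$.
\end{proof}

\section{Open problems}\label{sec:open}

\noindent We close with three questions that our method does not settle.

\subsection*{Universally rigid graphs in the plane.}
Is there a $2$-universally rigid graph with $n\geq 4$ vertices and fewer than $3n-6$ edges?
The proof of Theorem~\ref{thm:extension} shows that the distortion from $v_i$ vanishes at the four vertices $w,u_i,x_j,x_k$.
In $\R^3$ all four are needed to locate $v_i$, while in the plane one of them is superfluous.
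The planar version of the construction, with edges in place of the triangles $T_\tau$ and no extra edges to $o_1$, therefore loses one edge in each link.
It adds $37$ vertices and $113$ edges, two more than trilateration.
We have not found a way to avoid this loss.

\subsection*{Minimal density of $d$-universally rigid graphs.}
Let $m_d(n)$ be the least number of edges of a $d$-universally rigid graph on $n$ vertices, and let $c_d=\liminf_{n\to\infty}m_d(n)/n$.
Such graphs are rigid in $\R^d$, so together with Theorem~\ref{thm:main} we have
\[
d\leq c_d\leq d+1-\frac1{52}\qquad\text{for all }d\geq3 .
\]
We have not tried to optimize the constant $52$.
The more important question is whether $c_d>d$, that is, whether universal rigidity costs linearly more edges than rigidity does.
We expect that it does, as is the case on the line by \cite{DJS,GHP}.

\subsection*{Frameworks in general position.}
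Lemma~\ref{lem:link} uses genericity to exclude certain coincidences between ratios of determinants, and general position alone does not exclude them.
Suppose that every framework of $G$ in general position in $\R^d$ is universally rigid.
Must $G$ then be rigid in $\R^{d+1}$?
In view of Theorem~\ref{thm:main}, this seems to be the form of Question~\ref{q:main} that may still hold in all dimensions.

\end{document}
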